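# Riesz distributions for arbitrary tensor and spinor fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Fourier transform of every rotation-equivariant homogeneous kernel between two finite-dimensional representations of $\mathrm{Spin}(n)$. In an explicit polynomial basis the Fourier transform is triangular, and each of its entries is a single product. This gives all poles and residues, and the same formula holds in every signature. We also obtain the exact transform and a second-order Bernstein–Sato identity for every Knapp–Stein kernel of $\mathrm{Spin}(n+1,1)$.

## 1. Introduction

Let $\mathcal Ff(\xi)=\int f(x)e^{\mathrm i x\cdot\xi}dx$ and $\Delta=\sum\partial_j^2$. Fischmann and Ørsted [FØ, Theorem 3.2] computed the Fourier transform of the kernels
$$|x|^{\lambda-2}(A\,i_x\varepsilon_x+B\,\varepsilon_xi_x)$$
on differential forms. It acts on $(A,B)$ by an explicit $2\times2$ matrix.

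The general problem concerns two irreducible representations $(\sigma,V)$, $(\sigma',V')$ of $G=\mathrm{Spin}(n)$. One asks for the transform of all kernels $K:\mathbb R^n\setminus0\to\mathrm{Hom}(V,V')$ satisfying
$$K(gx)=\sigma'(g)K(x)\sigma(g)^{-1},\qquad K(cx)=c^\lambda K(x)\quad(c>0).\tag{1}$$
These kernels form a space of finite but arbitrarily large dimension.

**Previous results.** Bochner's formula [SW, Ch. IV] reduces the problem to decomposing $K$ into spherical harmonics, but does not supply that decomposition. Beyond [FØ], closed formulas are known for the Knapp–Stein kernel, which is the case $(A,B)=(1,-1)$ for forms. See [DMPPT] for symmetric traceless tensors and [CØ] for spinors.

The most general result I know is due to Arends, Bang-Jensen and Frahm [ABF, Theorem A]. They treat this one kernel for each irreducible representation of $\mathrm{SO}(n)$, subject to $\sigma_{n/2}=0$ when $n$ is even. Their recurrence determines the eigenvalues of its transform up to a common nowhere vanishing holomorphic factor. It relies on conformal invariance, which a general kernel (1) does not have.

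**What is new.**

- Theorem 1 solves the whole problem: all kernels (1), for all pairs $\sigma,\sigma'$, including mixed-symmetry, chiral and spinorial ones. Reducible representations follow by taking blocks.
- Corollary 2 gives the poles, the residues and the extension to indefinite signature.
- Theorem 3 removes the restrictions on $\sigma$ in [ABF, Theorem A], determines the normalization, and gives a second-order Bernstein–Sato identity. For the representations treated in [ABF], the eigenvalue ratios are theirs.

**Sources of the ideas.** The basis below is modelled on Molev's basis of symplectic multiplicity spaces [M, (4.9)], and (10) is an analogue of his matrix element formulas. The inversion in Theorem 1(c) is of a type studied in [KS]. The recurrence in Section 6 is that of [ABF], which was inspired by [BÓØ].

## 2. Results

Assume $n\ge3$, since for $n=2$ Bochner's formula suffices. Put
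$$m=\lfloor (n-1)/2\rfloor,\qquad r=\lfloor n/2\rfloor,\qquad h=n-2,\qquad \mathbb N=\{0,1,\dots\}.$$
Products over $a\le u<b$ run through $u=a,a+1,\dots,b-1$, and $(a)_j$ is the rising factorial. The unit vectors of $\mathbb R^m$ are written $1_k$, and $\le$ on $\mathbb R^m$ is coordinatewise.

### The kernels

Let $H=\mathrm{Spin}(n-1)$ be the stabilizer of $e_n$. We shift the highest weights $\sigma$ of $G$ and $\tau$ of $H$ by setting
$$s_i=\sigma_i+\tfrac n2-i\quad(i\le r),\qquad t_k=\tau_k+\tfrac{n-1}2-k\quad(k\le m).$$
The restriction of $V$ to $H$ is multiplicity free. It contains the type $t$, written $t\prec s$, exactly when
$$s_k-t_k\in\tfrac12+\mathbb Z,\quad |t_k|<s_k\quad(k\le m),\qquad t_k>|s_{k+1}|\quad(k<r).\tag{2}$$
Let $\Lambda=\{t:t\prec s,\ t\prec s'\}$. We assume $\Lambda\neq\emptyset$, since otherwise (1) forces $K=0$.

Put $p_i=\max(s_i,s_i')$ and $q_i=\min(s_i,s_i')$. If $n$ is even and $s_r+s_r'<0$, use $-s_r,-s_r'$ to define $p_r,q_r$. Thus always $p_i\ge|q_i|$. Set
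$$\ell_0=\sum_{i\le r}(p_i-q_i),\qquad \alpha_k=q_k-\tfrac12,\qquad A(z)=\prod_{i\le r}(z+\tfrac12+p_i)(z+\tfrac12-q_i),$$
$$\gamma(t)=\prod_{k\le m}\ \prod_{t_k\le u<\alpha_k}\left|\frac{A(-u-1)}{A(u)}\right|^{1/2}>0\qquad(t\in\Lambda).$$

Let $U_t:V\to V'$ identify the Gelfand–Tsetlin bases of the two components of type $t$ and vanish on the other components. For $f:\Lambda\to\mathbb C$, let $R^\lambda[f]$ be the kernel (1) with
$$R^\lambda[f](e_n)=\sum_{t\in\Lambda}f(t)\gamma(t)U_t .$$
By Schur's lemma, every kernel (1) has this form. If $\sigma=\sigma'$, then $\gamma=1$ and $U_t$ is the orthogonal projection $\Pi_t$ onto type $t$.

Polar coordinates show that $R^\lambda[f]$ extends from $\operatorname{Re}\lambda>-n$ to a meromorphic family of tempered distributions, with at most simple poles in $-n-\mathbb N$.

### The basis

For even $n$ let $\eta=0$. For odd $n$ let $\eta\in\{0,1\}$ and define the extra parameters
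$$(p_{m+1},q_{m+1})=\begin{cases}(\eta-\frac12,\ 0)&\sigma_1\in\mathbb Z,\\ (0,\ \frac12-\eta)&\sigma_1\notin\mathbb Z.\end{cases}$$
In both cases put
$$\beta_k=p_{k+1}+\tfrac12,\qquad Y_\eta=\prod_{k\le m}\{\beta_k,\beta_k+1,\dots,\alpha_k\}.$$
The $m$ strings in this product are disjoint and nonnegative. For even $n$, $Y_0=\Lambda$. For odd $n$, $Y_0$ and $Y_1$ are the parts $t_m\ge0$ and $t_m>0$ of $\Lambda$. Let $Y$ be the disjoint union of the $Y_\eta$. Sums over indices $\le y$ stay in the $Y_\eta$ that contains $y$.

With $\chi_t(u)=\prod_l(u^2-t_l^2)$, define for $y\in Y_\eta$
$$\phi_y(t)=(t_1\cdots t_m)^\eta\prod_k\prod_{\beta_k\le u<y_k}\chi_t(u),\qquad \ell(y)=\ell_0+\eta+2\sum_k(y_k-\beta_k),$$
$$R_y^\lambda=R^\lambda[\phi_y],\qquad \Phi_y=R_y^{\ell(y)}.$$
Finally let
$$d(u)=(u+\tfrac12+p_1)\prod_{k=1}^m(u+1-\beta_k)\prod_{i=1}^{m+1}(u+\tfrac12-q_i),$$
and for $v\le y$, with $j_k=y_k-v_k$, let
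$$M(y,v)=\prod_{k<l}(v_k+v_l)_{j_k+j_l}\,\frac{v_k-v_l}{y_k-y_l}\ \cdot\ \prod_k\prod_{v_k\le u<y_k}\frac{d(u)}{\prod_l(u-y_l)}.$$
No factor here vanishes, so $M(y,v)\ne0$.

**Theorem 1.**

**(a)** The $\phi_y$, $y\in Y$, form a basis of the functions on $\Lambda$. The $\Phi_y$ are polynomials. They form a basis over $\mathbb C[|x|^2]$ of the equivariant polynomial maps $\mathbb R^n\to\mathrm{Hom}(V,V')$.

**(b)** As meromorphic families of distributions,
$$\boxed{\ \mathcal FR_y^\lambda=\mathrm i^{\ell(y)}2^{\lambda+n}\pi^{n/2}\sum_{v\le y}\frac{\Gamma\big(\frac{\lambda+n+\ell(v)}2\big)}{\Gamma\big(\frac{\ell(y)-\lambda}2\big)}\,M(y,v)\,R_v^{-\lambda-n}.\ }$$

**(c)** Given $f:\Lambda\to\mathbb C$, put $f_0=f$ if $n$ is even. If $n$ is odd, let $f_0,f_1$ be the even and odd parts of $f$ in $t_m$. Then
$$f=\sum_\eta\sum_{y\in Y_\eta}\Big(\sum_{t\le y}f_\eta(t)N(t,y)\Big)\phi_y,$$
where, with $I(y)=\bigcup_k\{\beta_k,\dots,y_k\}$,
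$$N(t,y)=\frac{\prod_{k<l}(t_k^2-t_l^2)(y_l^2-y_k^2)}{\prod_l\Big(t_l^\eta\prod_{u\in I(y)\setminus\{t_l\}}(u^2-t_l^2)\Big)}.$$

Together, (b) and (c) give the transform of every kernel (1) explicitly.

**Corollary 2.**

**(a)** For $y\in Y_\eta$, the poles of $R_y^\lambda$ are exactly the points $-n-\kappa$ with $\kappa\in\ell_0+\eta+2\mathbb N$. The residue there is
$$\frac{\mathrm i^{\ell(y)+\kappa}2^{1-\kappa}\pi^{n/2}}{\Gamma\big(\frac{n+\kappa+\ell(y)}2\big)}\sum_{\substack{v\le y,\ j\ge0\\ \ell(v)+2j=\kappa}}\frac{M(y,v)}{j!}(-\Delta)^j\Phi_v(\partial)\,\delta_0 .$$

**(b)** Restrict the $\Phi_y$ and the bilinear form $x\cdot\xi$ to $\mathbb R^{n_+}\oplus\mathrm i\mathbb R^{n_-}\subset\mathbb C^n$, a real space of signature $(n_+,n_-)$. Put
$$R_y^{\lambda,\pm}=(x\cdot x\pm\mathrm i0)^{(\lambda-\ell(y))/2}\Phi_y.$$
Then Theorem 1(b) holds with $R_y^{\lambda,\pm}$ on the left and $e^{\mp\mathrm i\pi n_-/2}R_v^{-\lambda-n,\mp}$ on the right.

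### Knapp–Stein kernels

Realize $G$ in the Clifford algebra with $x^2=|x|^2$. For any irreducible $\sigma$, let $\sigma'(g)=\sigma(e_nge_n)$, acting on the same space. The Knapp–Stein kernel is
$$K_\nu(x)=|x|^{2\nu-n}J(x),\qquad J(x)=\sigma(e_nx/|x|).$$
It satisfies (1). For odd $n$, define $\sigma_{m+1}\in\{0,\frac12\}$ by $\sigma_{m+1}\equiv\sigma_1\pmod 1$. In both parities put
$$\mu=|\sigma_{m+1}|,\qquad \alpha_k=\sigma_k+\tfrac{n-1}2-k,\qquad \beta_k=|\sigma_{k+1}|+\tfrac{n-1}2-k .$$
Let $\Pi'_t(\xi)=\sigma'(g)\Pi_t\sigma'(g)^{-1}$, where $ge_n=\xi/|\xi|$.

**Theorem 3.** For every irreducible representation $\sigma$ of $\mathrm{Spin}(n)$,
$$\mathcal FK_\nu(\xi)=C(\nu)\,|\xi|^{-2\nu}\sum_{t\prec s}Z_t(\nu)\,\Pi_t'(\xi)J(\xi),$$
where
$$C(\nu)=\frac{\mathrm i^{2\sigma_1}4^\nu\pi^{n/2}\,\Gamma(\nu+\mu)}{\Gamma(\frac n2+\sigma_1-\nu)},\qquad Z_t(\nu)=\prod_k\ \prod_{\beta_k\le u<|t_k|}(\nu-u-\tfrac12)\prod_{|t_k|\le u<\alpha_k}(\nu+u+\tfrac12).$$
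Moreover, $B(u;\xi)=|\xi|^2\sum_t\chi_t(u)\Pi_t'(\xi)$ is a quadratic polynomial in $\xi$, and
$$B(\nu-\tfrac12;\partial)K_\nu=4(\nu-1+\mu)(\nu-\tfrac n2-\sigma_1)\prod_k(\nu-\tfrac12-\beta_k)(\nu-\tfrac12+\alpha_k)\cdot K_{\nu-1}.$$

## 3. The spherical Laplacian as a difference operator

Let $S_{ij}=E_{ij}-E_{ji}\in\mathfrak{so}(n)$ and $X_a=S_{an}$. The indices $a,b$ run from $1$ to $n-1$. On the component of type $t$ of $V$, the elements $\Omega=-\sum_{a<b}S_{ab}^2$ and $-\sum_aX_a^2$ act by the Casimir values
$$\Omega(t)=|t|^2-\tfrac{h(h^2-1)}{24},\qquad \omega_s(t)=|s|^2-|t|^2-\tfrac{h(h+1)}8 .$$
Write $\{\,,\}$ for the anticommutator. The relations $[S_{ab},X_c]=\delta_{bc}X_a-\delta_{ac}X_b$ and $[X_a,X_b]=-S_{ab}$ give
$$[\Omega,X_a]=\sum_b\{S_{ab},X_b\}=2\sum_bX_bS_{ab}+hX_a,\qquad -\sum_aX_a[\Omega,X_a]=-h\sum_aX_a^2-2\Omega.\tag{3}$$

### The Gelfand–Tsetlin input

A *move* is either $t\to t'=t\pm1_k$, with *node* $w=\frac12\pm t_k$, or, for even $n$ only, the stationary move $t\to t'=t$, with node $w=0$. In all cases $|t'|^2-|t|^2=2w$.

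Put $P_s(w)=\prod_{i\le r}(w^2-s_i^2)$. Let $\rho_s=|P_s(w)|^{1/2}$ for a nonstationary move and $\rho_s=s_1\cdots s_r$ for the stationary one. We use the following part of the Gelfand–Tsetlin formulas ([GT]; [VK, §18.1]).

> There are unitary $H$-modules $W_t$, isometric $H$-embeddings $\iota_t^s:W_t\to V_s$ for $t\prec s$, and maps $C_a(t',t):W_t\to W_{t'}$ **independent of $s$**, such that
> $$(\iota^s_{t'})^*X_a\iota_t^s=\rho_s\,C_a(t',t)$$
> for every move with $t,t'\prec s$. All other blocks of $X_a$ vanish.

Indeed, in the orthonormal Gelfand–Tsetlin basis the action of $H$ does not involve the top row $s$. That row enters the matrix elements of $X_{n-1}$ only through the factor $\rho_s$, and the other $X_a$ are $H$-conjugate to $X_{n-1}$. In this notation $U_t=\iota_t^{s'}(\iota_t^s)^*$.

By (2), a nonstationary move from $t\prec s$ has $t'\prec s$ exactly when $P_s(w)\ne0$. The sign of $P_s(w)$ is then $(-1)^k$.

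Call a move from $t$ *active* if $P_s(w)\neq0$ for some $s\succ t$. For an active move, skew-adjointness gives $C_a(t,t')=-C_a(t',t)^*$. By Schur's lemma, $\sum_aC_a(t',t)^*C_a(t',t)$ is a scalar $c(t,t')$. We compute it using a rational function.

### A rational function

Let $\theta(z)=1/(z(z+\frac12))$ for even $n$ and $\theta(z)=1$ for odd $n$. Put
$$\Psi(z)=\frac{2z\,\theta(z)A(z)}{\chi_t(z)} .$$
With $w=z+\frac12$ we have, in both parities,
$$\Psi=2w\,\Big(1-\frac1{2w}\Big)^{-h}\prod_{i\le r}\Big(1+\frac{p_i}w\Big)\Big(1-\frac{q_i}w\Big)\prod_l\Big(1-\frac{t_l^2}{z^2}\Big)^{-1}.$$
Expanding at infinity gives
$$\Psi=2w+(2\ell_0+h)+\frac{\ell_0(\ell_0+h)-\omega_s(t)-\omega_{s'}(t)}{w}+O(w^{-2}).\tag{4}$$
When $s=s'$, one more term gives
$$\Psi=2w+h-\frac{2\omega_s(t)}w+\frac{2\Omega(t)-h\,\omega_s(t)}{w^2}+O(w^{-3}).\tag{5}$$

For $t\in\Lambda$, the finite poles of $\Psi$ are simple and lie at nodes. The residues belonging to the moves are
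$$\operatorname{res}(t,t\pm1_k)=\frac{(\theta A)(\pm t_k)}{\prod_{l\ne k}(t_k^2-t_l^2)},\qquad \operatorname{res}(t,t)=-\frac{2\prod_is_is_i'}{\prod_l(t_l^2-\frac14)},\tag{6}$$
with $\theta A$ taken in lowest terms. Two degenerate cases need a convention.

- If $n$ is odd and $t_m=0$, the moves $t\to t\pm1_m$ share a node, and (6) assigns half of the residue to each.
- If $n$ is even and $t_m=\frac12$, then $s_r=s_r'=0$. So $A$ has a double zero at $-\frac12$, and $\Psi$ is regular there. Both moves with node $0$ are inactive, and we assign them residue $0$.

In every case $\sum_{t'}\operatorname{res}(t,t')$ is the sum of all finite residues of $\Psi$.

**Lemma 4.** For active moves,
$$c(t,t\pm1_k)=\frac{\theta(\pm t_k)}{2\prod_{l\ne k}|t_k^2-t_l^2|}>0,\qquad c(t,t)=\prod_l(t_l^2-\tfrac14)^{-1}.$$

*Proof.* Fix $t$. Take the $(t,t)$ blocks of $-\sum X_a^2$ and of the last identity in (3). For every $s\succ t$ this gives
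$$\sum|P_s(w)|\,c(t,t')=\omega_s(t),\qquad \sum 2w\,|P_s(w)|\,c(t,t')=h\,\omega_s(t)-2\Omega(t),\tag{7}$$
where the sums run over the active moves.

Let $\tilde c$ denote the claimed values. For $s'=s$, formula (6) says that $|P_s(w)|\tilde c(t,t')=-\frac12\operatorname{res}(t,t')$, and inactive moves have residue zero. By (5) and the residue theorem, $\tilde c$ also satisfies (7).

Let $\delta(w)$ be the sum of $c-\tilde c$ over the active moves with node $w$, multiplied by the sign of $P_s(w)$. This sign is the same for all $s\succ t$ with $P_s(w)\neq0$. Then
$$\sum_w\delta(w)P_s(w)=\sum_w\delta(w)\,wP_s(w)=0\qquad(s\succ t).$$

By (2), the coordinates $s_i$ vary independently. Call $i$ *frozen* if $s_i^2$ has only one possible value. Let $F(w)$ be the product of the factors $w^2-s_i^2$ over frozen $i$, and let $r'$ be the number of other indices. The polynomials $P_s$ and $wP_s$ then span all products of $F$ with a polynomial of degree at most $2r'+1$.

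No active node is a root of $F$. The nodes are:

- $\frac12+|t_i|$ for $i\le m$, which is the least possible value of $s_i$;
- $\frac12-t_{i-1}$ for $2\le i\le r$, which is minus the greatest possible value of $s_i$;
- one more, namely $0$ for even $n$ and $\frac12-|t_m|$ for odd $n$.

Hence there are at most $2r'+1$ active nodes, and Lagrange interpolation gives $\delta=0$.

Two active moves share a node only if $n$ is odd and $t_m=0$. In that case the rotation $\mathrm{diag}(1,\dots,1,-1,-1)$ fixes type $t$, exchanges the types $t\pm1_m$, and sends each $X_a$ to $\pm X_a$. So the two values of $c$ agree, as do those of $\tilde c$. ∎

Define $L$ by $\Delta_{S^{n-1}}R^0[f]=R^0[Lf]$ on the unit sphere.

**Proposition 5.** For $t\in\Lambda$,
$$Lf(t)=-\ell_0(\ell_0+h)f(t)-\sum_{k,\pm}\frac{(\theta A)(\pm t_k)}{\prod_{l\ne k}(t_k^2-t_l^2)}\big(f(t\pm1_k)-f(t)\big).\tag{8}$$
The coefficient vanishes whenever $t\pm1_k\notin\Lambda$.

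*Proof.* A move that leaves $\Lambda$ has node $q_k$ or $-p_{k+1}$, so $\theta A$ vanishes there. This proves the last claim.

The curves $\exp(\vartheta X_a)e_n$ are geodesics with orthonormal initial velocities. So if an equivariant function has value $T$ at $e_n$, its spherical Laplacian there is
$$\sum_a\big(\sigma'(X_a)^2T-2\sigma'(X_a)T\sigma(X_a)+T\sigma(X_a)^2\big).$$
Consequently
$$Lf(t)=-(\omega_s(t)+\omega_{s'}(t))f(t)+\sum 2\rho_s\rho_{s'}\,c(t,t')\frac{\gamma(t')}{\gamma(t)}f(t'),$$
summed over the active moves with $t'\in\Lambda$.

We claim that the coefficient of $f(t')$ in this sum is $-\operatorname{res}(t,t')$. For the stationary move this follows at once from Lemma 4. For $t'=t\pm1_k$, put $z=\pm t_k$. Then
$$\rho_s\rho_{s'}=|A(z)A(-z-1)|^{1/2},\qquad \frac{\gamma(t')}{\gamma(t)}=\left|\frac{A(z)}{A(-z-1)}\right|^{1/2},$$
and the product of these is $|A(z)|$. The factor $(w+p_i)(w-q_i)$ of $A(z)$ is negative for $i\le k$ and positive for $i>k$. So $A(z)$ has sign $(-1)^k$, while $\prod_{l\ne k}(t_k^2-t_l^2)$ has sign $(-1)^{k-1}$. Lemma 4 now gives the claim.

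By (4), $\sum_{t'}\operatorname{res}(t,t')=\ell_0(\ell_0+h)-\omega_s(t)-\omega_{s'}(t)$. Substituting this yields (8). ∎

## 4. The Laplacian of the basis

**Proposition 6.** With $\ell=\ell(y)$,
$$L\phi_y=-\ell(\ell+h)\phi_y+4\sum_{k:\,y_k>\beta_k}d(y_k-1)\prod_{l\ne k}\frac{y_k+y_l-1}{y_k-y_l}\ \phi_{y-1_k}.\tag{9}$$

*Proof.* With $L$ given by (8), both sides are rational functions of $t$ whose denominators do not vanish on $\Lambda$. So we may take $t\in\mathbb C^m$ generic.

Write $\phi_y(t)=\prod_lQ(t_l)$, where
$$Q(z)=z^\eta\prod_k\prod_{\beta_k\le u<y_k}(u^2-z^2).$$
This polynomial has degree $\ell-\ell_0$ and satisfies $Q(-z)=(-1)^\eta Q(z)$. Hence the sum over $k,\pm$ in (8) equals $\phi_y(t)$ times the sum of the residues at the points $\pm t_k$ of
$$\Xi(z)=\Psi(z)\Big(\frac{Q(z+1)}{Q(z)}-1\Big).$$
We evaluate this sum from the other singularities of $\Xi$.

*At infinity.* By parity,
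$$\frac{Q(w+\frac12)}{Q(w-\frac12)}=1+\frac{\ell-\ell_0}w+\frac{(\ell-\ell_0)^2}{2w^2}+O(w^{-3}).$$
By (4), the sum of all finite residues of $\Xi$ is therefore
$$(\ell-\ell_0)^2+(\ell-\ell_0)(2\ell_0+h)=\ell(\ell+h)-\ell_0(\ell_0+h).$$

*At $z=-\frac12$.* By parity, $Q(z+1)$ and $Q(z)$ vanish to the same order there, so their quotient is regular. The function $\Psi$ has a pole there only if $n$ is even and $\beta_m>\frac12$. In that case $Q(\frac12)=Q(-\frac12)\ne0$. Thus $\Xi$ is always regular at $-\frac12$.

*Elsewhere.* Telescoping gives
$$\frac{Q(z+1)}{Q(z)}=\Big(\frac{z+1}z\Big)^\eta\prod_k\frac{(z+y_k)(z+1-\beta_k)}{(z+\beta_k)(z+1-y_k)}.$$
For odd $n$, the extra parameters were chosen so that
$$(z+\tfrac12+p_{m+1})(z+\tfrac12-q_{m+1})=(z+\eta)(z+\tfrac12).$$
Hence in both parities
$$\Psi(z)\frac{Q(z+1)}{Q(z)}=\frac{2d(z)}{(z+\frac12)\chi_t(z)}\prod_k\frac{z+y_k}{z+1-y_k}.$$
If $y_k=\beta_k$, the factor $z+1-y_k$ cancels against $d$. So the remaining poles of $\Xi$ are the points $y_k-1\ge0$ with $y_k>\beta_k$. Their residues are
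$$\frac{4d(y_k-1)}{\chi_t(y_k-1)}\prod_{l\ne k}\frac{y_k+y_l-1}{y_k-y_l}.$$
Since $\phi_y(t)/\chi_t(y_k-1)=\phi_{y-1_k}(t)$, the residue theorem gives (9). ∎

## 5. Proofs of Theorem 1 and Corollary 2

**Theorem 1(a).** For $t,y\in Y_\eta$ we have $\phi_y(t)=0$ unless $t\ge y$. Also $\phi_y(y)\ne0$, because the strings are disjoint and nonnegative, and positive when $\eta=1$. So the $\phi_y$ with $y\in Y_\eta$ restrict to a basis of the functions on $Y_\eta$. For odd $n$, restriction identifies the functions on $\Lambda$ of parity $(-1)^\eta$ in $t_m$ with the functions on $Y_\eta$. This proves the first claim.

The operator $L$ is diagonalizable, being a restriction of the spherical Laplacian. By (9), it is triangular in our basis and preserves the span of the $\phi_y$ with $\ell(y)\in\ell-2\mathbb N$. That span is therefore the sum of the eigenspaces of harmonic degrees $\ell,\ell-2,\dots$. This sum consists exactly of the restrictions to the sphere of the equivariant homogeneous polynomials of degree $\ell$. The other claims follow.

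**Theorem 1(b).** In polar coordinates, (9) says
$$-\tfrac14\Delta\Phi_y=\sum_{k:\,y_k>\beta_k}M(y,y-1_k)\Phi_{y-1_k},\qquad M(y,y-1_k)=-d(y_k-1)\prod_{l\ne k}\frac{y_k+y_l-1}{y_k-y_l}.\tag{10}$$
We claim that for all $j\ge0$,
$$\frac1{j!}\big(-\tfrac14\Delta\big)^j\Phi_y=\sum_{v\le y,\ \ell(v)=\ell(y)-2j}M(y,v)\Phi_v.\tag{11}$$

For $v_k<y_k$, the definition of $M$ gives
$$\frac{M(y,v+1_k)}{M(y,v)}=\frac{\prod_l(v_k-y_l)}{d(v_k)}\prod_{l\ne k}\frac{v_k+1-v_l}{(v_k+v_l)(v_k-v_l)}.$$
Multiplying by $M(v+1_k,v)$ from (10), we get
$$\frac{M(y,v+1_k)\,M(v+1_k,v)}{M(y,v)}=-\frac{\prod_l(v_k-y_l)}{\prod_{l\ne k}(v_k-v_l)}=-\operatorname*{Res}_{z=v_k}\prod_l\frac{z-y_l}{z-v_l}.$$
The right side vanishes when $v_k=y_k$. Expansion at infinity shows that its sum over all $k$ is $\sum_l(y_l-v_l)=j$. So (11) follows from (10) by induction on $j$.

We now use two classical formulas. The first is the scalar transform [GS, Ch. II, §3.3]:
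$$\mathcal F|x|^\lambda=2^{\lambda+n}\pi^{n/2}\frac{\Gamma(\frac{\lambda+n}2)}{\Gamma(-\frac\lambda2)}|\xi|^{-\lambda-n}.\tag{12}$$
The second is Hobson's formula [H, Ch. IV]. For a homogeneous polynomial $P$ of degree $\ell$,
$$P(\partial)F(|\xi|^2)=\sum_j\frac{2^{\ell-2j}}{j!}F^{(\ell-j)}(|\xi|^2)\,\Delta^jP(\xi).$$
When $F$ is a power, this holds across the origin if the exponent has large real part. It then holds for distributions by meromorphic continuation.

Apply $P(-\mathrm i\partial)$ to (12), with $\lambda$ replaced by $\lambda-\ell$. The result is
$$\mathcal F\big(|x|^{\lambda-\ell}P\big)=\mathrm i^\ell2^{\lambda+n}\pi^{n/2}\sum_j\frac{\Gamma(\frac{\lambda+n+\ell-2j}2)}{\Gamma(\frac{\ell-\lambda}2)}\,|\xi|^{-\lambda-n-\ell+2j}\,\frac{(-\frac14\Delta)^jP(\xi)}{j!}.\tag{13}$$
Taking $P=\Phi_y$ and inserting (11) proves (b).

**Theorem 1(c).** By (a), it suffices to show that
$$\sum_{t\le y}\phi_v(t)N(t,y)=\delta_{vy}\qquad(v,y\in Y_\eta).$$
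Only the terms with $v\le t\le y$ contribute. For $v=y$, the definitions give $\phi_y(y)N(y,y)=1$.

Suppose $v\le y$ and $v\neq y$. Put $I_l=\{v_l,\dots,y_l\}$ and $I=\bigcup_lI_l$. The factors of $\phi_v(t)$ cancel against the denominator of $N(t,y)$. By Vandermonde's formula, the sum is then a multiple of
$$\det\Bigg(\sum_{x\in I_l}\frac{x^{2i}}{\prod_{u\in I\setminus\{x\}}(u^2-x^2)}\Bigg)_{1\le l\le m,\ 0\le i\le m-1}.$$
Summing the $i$th column over $l$ gives, up to sign, the sum of all residues of $z^i/\prod_{u\in I}(u^2-z)$. This is zero because $|I|\ge m+1\ge i+2$. So the rows are dependent and the determinant vanishes. ∎

**Corollary 2(a).** Poles can occur only at $\lambda=-n-\kappa$ with $\kappa\in\mathbb N$. There $R_v^{-\lambda-n}$ is holomorphic, and the denominator in Theorem 1(b) is finite and nonzero. The numerator has a pole exactly when $\kappa=\ell(v)+2j$ with $j\in\mathbb N$, and its residue is $2(-1)^j/j!$. In that case
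$$R_v^\kappa=|\xi|^{2j}\Phi_v(\xi)=\mathrm i^\kappa\,\mathcal F\big(\Delta^j\Phi_v(\partial)\delta_0\big).$$
This gives the stated residue. It is nonzero for $\kappa\in\ell(\beta)+2\mathbb N$, because $M(y,\beta)\ne0$ and the $\Phi_v$ are independent over $\mathbb C[|x|^2]$.

**Corollary 2(b).** By [GS, Ch. III, §2.6], formula (12) holds in signature $(n_+,n_-)$ with $(x\cdot x\pm\mathrm i0)^{\lambda/2}$ on the left and $e^{\mp\mathrm i\pi n_-/2}(\xi\cdot\xi\mp\mathrm i0)^{-(\lambda+n)/2}$ on the right. Formula (11) and Hobson's formula are algebraic identities, so they hold on this real form of $\mathbb C^n$. The proof of Theorem 1(b) therefore applies unchanged. ∎

## 6. Proof of Theorem 3

**Step 1: harmonic degrees.** For even $n$, the highest weight of $\sigma'$ is that of $\sigma$ with its last entry negated, so $\ell_0=2\mu$. For odd $n$ we have $\sigma'\cong\sigma$ and $J(-x)=(-1)^{2\mu}J(x)$, so only $\eta=2\mu$ contributes to $J$. In both cases the numbers $\alpha_k,\beta_k$ of Theorem 3 are those of Theorem 1, and
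$$D:=\sum_k(\alpha_k-\beta_k)=\sigma_1-\mu.$$
By (9), $J=\sum_{j=0}^DJ_j$, where $J_j$ is an equivariant spherical harmonic of degree $2\mu+2j$.

Formula (13) for harmonic $P$ shows that the value of $\mathcal FK_\nu$ at $e_n$ is
$$T=C(\nu)\sum_{j=0}^D(-1)^{D-j}(\nu+\mu)_j\big(\tfrac n2-\nu+\mu+j\big)_{D-j}\,J_j(e_n).$$
Each coefficient in the sum is monic of degree $D$ in $\nu$, and $\sum_jJ_j(e_n)=\mathrm{Id}$. Hence
$$T=C(\nu)\sum_ta_t(\nu)\Pi_t,\qquad\text{with each }a_t\text{ a monic polynomial of degree }D.\tag{14}$$

**Step 2: a recurrence.** We have $\sigma'(S_{ab})=\sigma(S_{ab})$ and $\sigma'(X_a)=-\sigma(X_a)$. Therefore
$$\sum_{j=1}^nx_j\big(\sigma'(S_{ij})K_\nu+K_\nu\sigma(S_{ij})\big)=0\qquad(1\le i\le n)$$
holds at $x=e_n$. By equivariance and homogeneity it holds everywhere.

Take the Fourier transform for $i=a<n$ and evaluate at $e_n$, with $\nu$ generic. Homogeneity and equivariance give
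$$\partial_n\mathcal FK_\nu(e_n)=-2\nu T,\qquad \partial_b\mathcal FK_\nu(e_n)=-\{X_b,T\},$$
where we omit $\sigma$. Since $T$ commutes with $H$, (3) yields
$$\{[\Omega,X_a],T\}=2\nu[X_a,T].$$

If $t$ and $t+1_k$ both occur in $V$, then by Lemma 4 the corresponding block of some $X_a$ is nonzero. Taking this block gives
$$(\nu+t_k+\tfrac12)\,a_{t+1_k}=(\nu-t_k-\tfrac12)\,a_t .$$
The $Z_t$ satisfy the same recurrence, also for negative $t_m$. Since the set of types is a box, $a_t=e(\nu)Z_t$ for a single rational function $e$.

The polynomial $Z_\alpha$ has only positive roots and $Z_\beta$ has only negative roots. They are therefore coprime, so $e$ is a polynomial. By (14), both $a_t$ and $Z_t$ are monic of degree $D$. Hence $e=1$, which proves the transform formula.

**Step 3: the Bernstein–Sato identity.** Interpolation in $u^2$ gives
$$\chi_t(u)=\prod_k(u^2-\beta_k^2)+\sum_k\chi_t(\beta_k)\prod_{l\ne k}\frac{u^2-\beta_l^2}{\beta_k^2-\beta_l^2}.$$
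Apply Theorem 1(a) to the pair $(\sigma',\sigma')$ with $\eta=0$. Here $\ell_0=0$ and the $\alpha_k,\beta_k$ are unchanged. The function $t\mapsto\chi_t(\beta_k)$ equals $\phi_{\beta+1_k}$ if $\alpha_k>\beta_k$, and is zero otherwise. So $B(u;\xi)$ is a homogeneous quadratic polynomial in $\xi$.

Finally, telescoping gives
$$\frac{Z_t(\nu-1)}{Z_t(\nu)}=\frac{\chi_t(\nu-\frac12)}{\prod_k(\nu-\frac12-\beta_k)(\nu-\frac12+\alpha_k)},\qquad \frac{C(\nu)}{C(\nu-1)}=4(\nu-1+\mu)(\tfrac n2+\sigma_1-\nu).$$
The operator $B(u;\partial)$ has Fourier multiplier $-B(u;\xi)$, so the identity follows. ∎

## 7. Two examples

**Forms.** Let $V=V'=\bigwedge^p\mathbb C^n$ with $1\le p<n/2$. Then $Y_0=\{\beta,y\}$ with $y=\beta+1_p$. We have $\Phi_\beta=\mathrm{Id}$ and $\Phi_y=c\,i_x\varepsilon_x$, where $c=\phi_y(y)$. Since $\Delta(i_x\varepsilon_x)=2(n-p)$, we get $M(y,\beta)=-c(n-p)/2$. Theorem 1(b) becomes
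$$\mathcal F\big(|x|^{\lambda-2}i_x\varepsilon_x\big)=-2^{\lambda+n-1}\pi^{n/2}\frac{\Gamma(\frac{\lambda+n}2)}{\Gamma(1-\frac\lambda2)}|\xi|^{-\lambda-n-2}\big((\lambda+p)\,i_\xi\varepsilon_\xi-(n-p)\,\varepsilon_\xi i_\xi\big).$$
Together with (12), this is [FØ, Theorem 3.2].

**A mixed-symmetry tensor.** Let $n=5$ and $\sigma=\sigma'=(2,1)$. Then $Y_0$ consists of $\beta=(2,0)$, $(3,0)$, $(2,1)$, $(3,1)$, and the corresponding values of $M(y,\beta)$ are $1,\ 30,\ -12,\ -540$. Up to a constant matrix factor, the Knapp–Stein kernel corresponds to
$$(-1)^{t_1+t_2}=1+\tfrac1{10}\phi_{(3,0)}-\tfrac12\phi_{(2,1)}-\tfrac2{45}\phi_{(3,1)}.$$
Put $a=\frac52-\nu$. By Theorem 1(b), the coefficient of type $\beta$ in its transform is
$$4^\nu\pi^{5/2}\Gamma(\nu)\Big(\frac1{\Gamma(a)}-\frac9{\Gamma(a+1)}+\frac{24}{\Gamma(a+2)}\Big)=\frac{4^\nu\pi^{5/2}\Gamma(\nu)}{\Gamma(\frac92-\nu)}(\nu+\tfrac12)(\nu+\tfrac52).$$
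This equals $C(\nu)Z_\beta(\nu)$, in agreement with Theorem 3.
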